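\documentclass[12pt,twoside]{amsart}
\usepackage{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\title[Analytic minimal models via algebraic families]
{Minimal models for projective morphisms of complex analytic spaces via algebraic families}
\author{Claude}
\date{Autonomous unpublished manuscript}

\DeclareMathOperator{\mult}{mult}
\DeclareMathOperator{\Supp}{Supp}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\WDiv}{WDiv}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Projan}{Projan}
\DeclareMathOperator{\ddiv}{div}
\DeclareMathOperator{\Res}{Res}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\CC}{\mathbb C}
\newcommand{\PP}{\mathbb P}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cL}{\mathcal L}
\newcommand{\cN}{\mathcal N}
\newcommand{\cO}{\mathcal O}
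\newcommand{\cS}{\mathcal S}
\newcommand{\cX}{\mathcal X}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{theorema}{Theorem}
\renewcommand{\thetheorema}{\Alph{theorema}}

\theoremstyle{definition}
\newtheorem{step}{Step}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{say}[thm]{}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We give a short proof of Fujino's theorem that Theorems A--F of Birkar--Cascini--Hacon--M\textsuperscript{c}Kernan extend to projective morphisms of complex analytic spaces. Locally on the base, a log smooth pair is a transversal slice of an algebraic one, and we restrict the algebraic minimal model program to this slice.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}\label{sec1}

This paper deduces the main theorem of \cite{fujino}, which founds the minimal model program for projective morphisms of complex analytic spaces, from its counterpart for algebraic varieties.

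From the work of Birkar, Cascini, Hacon, and M\textsuperscript{c}Kernan (\cite{bchm}, \cite{hm}) we need only the following log smooth case.

\begin{thm}[{\cite[Corollaries 1.4.2, 1.1.5, and 3.9.2]{bchm}}]\label{thm-bchm}
Let $\cX\to T$ be a projective morphism of smooth complex algebraic varieties with $T$ affine. Let $\cS_1+\cdots+\cS_l$ be a simple normal crossing divisor and let $\cA$ be an ample $\Q$-divisor on $\cX$. For $b\in[0,1)^l$, put $\cD_b:=K_{\cX}+\cA+\sum b_j\cS_j$.
\begin{itemize}
\item[(1)] For every $b$, some $\cD_b$-minimal model program over $T$ ends after finitely many steps, either with a Mori fiber space or with a model on which the transform of $\cD_b$ is semiample.
\item[(2)] In any rational polytope contained in $[0,1)^l$, the set of $b$ for which $\cD_b$ is pseudo-effective over $T$ is a finite union of rational polytopes, on each of which the divisors $\cD_b$ have a common semiample model over $T$.
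\end{itemize}
\end{thm}

In the analytic category one works near a compact subset $W$ of the base of a projective morphism $\pi\colon X\to Y$. As in \cite{fujino}, condition (P) stands for the following four requirements.
\begin{itemize}
\item[(P1)] $X$ is a normal variety.
\item[(P2)] $Y$ is Stein.
\item[(P3)] $W$ is Stein compact, that is, it has arbitrarily small Stein neighborhoods.
\item[(P4)] Every analytic subset of a neighborhood of $W$ meets $W$ in a set with finitely many connected components.
\end{itemize}
To \emph{shrink} $Y$ is to replace it with an open neighborhood of $W$, taken Stein if $W$ is Stein compact.

\begin{say}[Earlier proofs]
We know three approaches to the analytic theory. Fujino \cite{fujino} builds up the basepoint-free and cone theorems, following Nakayama \cite{nakayama1}, and then carries the induction of \cite{bchm} and \cite{hm} over to analytic spaces. Das, Hacon, and P\u aun \cite{dhp} carry over the induction of Cascini and Lazi\'c \cite{cascini-lazic} instead. Lyu and Murayama \cite{lm} carry the latter over to excellent schemes and apply GAGA theorems. Each of them repeats an algebraic proof in a new category.

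We use only the \emph{statement} of Theorem \ref{thm-bchm}. There is no induction on the dimension, and we need no Kodaira-type vanishing theorem, basepoint-free theorem, cone theorem, or multiplier ideal on analytic spaces. We do not reprove the algebraic theorem. It is an input to \cite{fujino} as well, where \cite[Theorem D]{bchm} is applied to general fibers.
\end{say}

\subsection{Main results}
We recall the seven statements that make up \cite[Theorem 1.13]{fujino}. The terminology is reviewed in Section \ref{sec2}. Throughout, $\pi\colon X\to Y$ is a projective morphism of complex analytic spaces, and \emph{ample}, \emph{big}, and so on are meant over $Y$ unless we say otherwise. For an affine subspace $V\subset\WDiv_\R(X)$ and a divisor $A\geq0$, we write
\[
\cL_A(V):=\{A+B\mid B\in V,\ B\geq 0,\ (X,A+B)\text{ is log canonical near }\pi^{-1}(W)\}.
\]

\begin{theorema}[Existence of pl-flips]\label{thm-a}
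Every analytic pl-flipping contraction for a purely log terminal pair has a flip.
\end{theorema}

\begin{theorema}[Special finiteness]\label{thm-b}
Assume {\em(P)}, with $X$ being $\Q$-factorial over $W$. Take $V$ and $A$ as in Theorem \ref{thm-e}, a finite sum $S$ of prime divisors, a divisorial log terminal pair $(X,\Delta_0)$ with $S\leq\Delta_0$, and a finite set $\mathfrak C$ of prime divisors. After shrinking $Y$, there is a finite list of bimeromorphic maps $X\dashrightarrow Z_i$ over $Y$ as follows. Let $Z$ be a weak log canonical model over $W$ for a member of $\cL_{S+A}(V)$, defined over any neighborhood of $W$. Suppose that it is $\Q$-factorial over $W$, contracts only members of $\mathfrak C$, and does not contract every component of $S$. Then, after further shrinking, some $Z_i\dashrightarrow Z$ is an isomorphism near the strict transform of $S$.
\end{theorema}

\begin{theorema}[Existence of log terminal models]\label{thm-c}
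Assume {\em(P)}. A kawamata log terminal pair $(X,\Delta)$ with $\Delta$ big and $K_X+\Delta\sim_\R D\geq0$ has a log terminal model over a neighborhood of $W$.
\end{theorema}

\begin{theorema}[Nonvanishing]\label{thm-d}
Let $Y$ be Stein and let $(X,\Delta)$ be kawamata log terminal, with $\Delta$ big and $K_X+\Delta$ pseudo-effective. Over every relatively compact Stein open subset $U\subset Y$, we have $K_X+\Delta\sim_\R D\geq0$, where $D$ is a finite $\R$-linear combination of Cartier divisors.
\end{theorema}

\begin{theorema}[Finiteness of models]\label{thm-e}
Assume {\em(P)}, and that some pair $(X,\Delta_0)$ is kawamata log terminal. Let $V\subset\WDiv_\R(X)$ be a finite-dimensional rational affine subspace, and let $A\geq0$ be a general ample $\Q$-divisor with finitely many components. After shrinking $Y$, there is a finite list of bimeromorphic maps $\psi_j\colon X\dashrightarrow Z_j$ over $Y$ as follows. If $\psi$ is a weak log canonical model over $W$ for a member of $\cL_A(V)$, defined over any neighborhood of $W$, then, after further shrinking, $\psi=\xi\circ\psi_j$ for some $j$ and some isomorphism $\xi$.
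\end{theorema}

\begin{theorema}[Finite generation]\label{thm-f}
Assume {\em(P)}. Let $(X,\Delta)$ be kawamata log terminal with $K_X+\Delta$ pseudo-effective. Suppose that $\Delta$ has finitely many components, spanning a vector space $V$, and that $\Delta\geq A\geq0$ for an ample $\Q$-divisor $A$. After shrinking $Y$, the following hold.
\begin{itemize}
\item[(1)] $(X,\Delta)$ has a log terminal model over $Y$. If $K_X+\Delta$ is $\Q$-Cartier, then the graded $\cO_Y$-algebra $\bigoplus_{m\geq0}\pi_*\cO_X(\lfloor m(K_X+\Delta)\rfloor)$ is locally finitely generated.
\item[(2)] For some $\delta>0$, every prime divisor in the stable base locus $\mathbf B(K_X+\Delta)$ lies in $\mathbf B(K_X+\Xi)$ for all $\Xi\in\cL_A(V)$ with $\|\Xi-\Delta\|<\delta$.
\item[(3)] Let $V'$ be the smallest rational affine subspace containing $\Delta$. There are $\eta>0$ and an integer $r>0$ such that $\Supp\Fix(k(K_X+\Xi))\subset\mathbf B(K_X+\Delta)$ whenever $\Xi\in V'$, $\|\Xi-\Delta\|<\eta$, $k$ is a positive integer, and $k(K_X+\Xi)/r$ is Cartier.
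\end{itemize}
\end{theorema}

\begin{theorema}[Existence of good log terminal models]\label{thm-g}
In Theorem \ref{thm-c}, suppose that $\pi$ factors through a space $Y^\flat$ that is projective over $Y$. After shrinking $Y$, there is a $(K_X+\Delta)$-negative bimeromorphic contraction $\phi\colon X\dashrightarrow Z$ over $Y^\flat$ such that $Z$ is $\Q$-factorial over $W$ and $K_Z+\phi_*\Delta$ is semiample over $Y^\flat$.
\end{theorema}

\begin{thm}[Main theorem]\label{thm-main}
Theorems \ref{thm-a}--\ref{thm-g} are true in every dimension.
\end{thm}

\subsection{How to prove the main results}
Everything follows from one statement about manifolds. We consider pairs $(X,B=\sum b_jS_j)$ with the following property.
\begin{itemize}
\item[$(\dagger)$] $X$ is smooth, $\sum S_j$ is a simple normal crossing divisor, $0\leq b_j<1$ for all $j$, and $b_j+b_k<1$ whenever two distinct components $S_j$ and $S_k$ meet.
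\end{itemize}
Let $V$ be a real vector space spanned by finitely many Cartier divisors on $X$. A \emph{chamber} is a rational polytope $C\subset V$ with nonempty interior, together with a bimeromorphic contraction $\phi_C\colon X\dashrightarrow Z_C$ that is a semiample model of every member of $C$ and an ample model of every interior member. We call $D$ \emph{effective over $W$} if, over some neighborhood of each point of $W$, it is $\R$-linearly equivalent to an effective divisor.

\begin{thm}[Existence of chambers]\label{thm-chamber}
Let $W$ be any compact subset of any complex analytic space $Y$. Let $\pi\colon X\to Y$ be projective, and let $B$ be a $\Q$-divisor such that $(X,B)$ satisfies $(\dagger)$. Assume that $V$ contains an ample divisor, and let $D_0\in V$ be such that $D_0-(K_X+B)$ is ample on the fibers over $W$. Then, after shrinking $Y$, there are an open neighborhood $\Omega\subset V$ of $D_0$ and finitely many chambers whose union contains every $D\in\Omega$ that is effective over $W$.
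\end{thm}

Ample models are unique, so they glue, and Theorem \ref{thm-chamber} is local on $Y$. Over a germ, $X$ is defined by polynomials whose coefficients are convergent power series. Popescu's theorem lets us replace these coefficients with regular functions on a smooth affine variety $T$. We obtain an algebraic family $\cX\to T$ of which $X$ is a transversal slice. It then remains to show that the chambers of $\cX$ give chambers of $X$, which is a form of the invariance of log plurigenera.

\begin{rem}[Origin of the ideas]
The closest precedent for Section \ref{sec3} is \cite[Proposition 4.2]{hw}. There Hacon and Wang descend a free resolution by Popescu's theorem and restrict it to an analytic graph, in order to replace a Gorenstein kawamata log terminal germ with an algebraic one. Section \ref{sec4} adapts to slices of any codimension the method of de Fernex--Hacon \cite[Section 4]{dfh} and Hacon--M\textsuperscript{c}Kernan--Xu \cite[Section 4]{hmx}. They restrict a relative minimal model program to a fiber, and the device of first removing the fixed part from the boundary is taken from \cite{hmx}. Reading off minimal models from a chamber decomposition goes back to \cite{shokurov} and \cite{hk}, and our use of numerical invariance follows \cite{kkl} (see also \cite{corti-lazic} and \cite[Lemma 3.6.12]{bchm}). Locally constructed models are also glued in \cite{lm}. Our contribution is to combine these ideas into a reduction of the analytic theorem to the algebraic one.
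\end{rem}

The paper is arranged as follows. Section \ref{sec2} lists the general results we quote and proves two lemmas. Section \ref{sec3} constructs the algebraic family, and Section \ref{sec4} restricts its minimal model program to $X$. Theorem \ref{thm-chamber} is proved in Section \ref{sec5}. We construct log terminal models in Section \ref{sec6} and prove Theorem \ref{thm-main} in Section \ref{sec7}.

\section{Preliminaries}\label{sec2}

In this section, $\pi\colon X\to Y$ is projective, $X$ is normal, and $W\subset Y$ is compact. All spaces are Hausdorff and second-countable.

Shrinking may disconnect $X$, so we allow disconnected spaces and read all notions componentwise. Given finitely many divisors, we always shrink $Y$ so that they are combinations of finitely many prime divisors, each meeting $\pi^{-1}(W)$. Later shrinkings may split these prime divisors, but they do not change the coefficients. We write $D\equiv_WD'$ if $D$ and $D'$ have the same degree on all curves in the fibers over $W$. We put $|D|_\R:=\{G\geq0\mid G\sim_\R D\}$, and $\mathbf B(D)$ is the intersection of the supports of its members.

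\begin{say}[Standard facts]\label{facts}
We use resolution of singularities near compact sets \cite{bm}, Bertini's theorem, and the following facts.
\begin{itemize}
\item[(a)] If $\mathcal F$ is coherent and $L$ is an ample line bundle, then, over a relatively compact open subset of $Y$ and for all $m\gg0$, the sheaf $\mathcal F\otimes L^m$ is relatively generated and has no higher direct images \cite[Chapter IV, Theorem 2.1]{bs}. A composite of projective morphisms is projective after shrinking. If $W$ is Stein compact, Cartan's Theorem A then shows that, after shrinking, $\omega_X$ and any given line bundle come from divisors, and that $\mathbf B(D)=\emptyset$ for a given semiample $D$.
\item[(b)] An $\R$-Cartier divisor that is ample on the fibers over $W$ is ample after shrinking (see \cite[Proposition 1.4]{nakayama1}). So this condition is open and depends only on the class modulo $\equiv_W$.
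\item[(c)] In the span of finitely many Weil divisors, those that are $\R$-Cartier along $\pi^{-1}(W)$ form a rational subspace. By compactness, it is spanned by Cartier divisors after shrinking.
\item[(d)] (Negativity lemma, \cite[Lemma 3.39]{km}.) Let $q\colon X'\to Z$ be a projective bimeromorphic morphism of normal spaces. If $-N$ is $q$-nef and $q_*N\geq0$, then $N\geq0$. If $-N$ is only nef on $q^{-1}(z)$, we still have $N\geq0$ near $q^{-1}(z)$. Indeed, near $z$ there is a Cartier divisor $F\geq0$ with $-F$ ample over $Z$, and by (b) the first statement applies to $N+\delta F$ for every $\delta>0$.
\item[(e)] (Effectivity of the different, \cite[Definition 4.2 and Proposition 4.5]{kollar}.) Let $S$ be a prime divisor on a normal space, and let $\omega$ be a meromorphic top form with a simple pole along $S$. Let $\Psi\geq0$ be a $\Q$-divisor not containing $S$ such that $\ddiv\omega+S+\Psi$ is $\Q$-Cartier. Then the pull-back of $\ddiv\omega+S+\Psi$ to the normalization of $S$ is at least $\ddiv(\Res_S\omega)$.
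\item[(f)] If $(X,B)$ satisfies $(\dagger)$, then $a(\Gamma,X,B)>0$ for every exceptional divisor $\Gamma$ over $X$ \cite[Corollary 2.31]{km}. A kawamata log terminal pair has, after shrinking, a log resolution on which the positive part of the crepant boundary has disjoint components \cite[Proposition 2.36]{km}.
\end{itemize}
The references for (d), (e), and (f) are algebraic, but the proofs are the same for analytic spaces. The first two are computations on a general surface section, and the third is a computation with blow-ups of smooth centers.
\end{say}

Besides Theorem \ref{thm-bchm}, we quote two further theorems. Neither involves the minimal model program.

\begin{thm}[{Popescu \cite{popescu}, \cite[Tag 07GC]{stacks}}]\label{thm-popescu}
A regular homomorphism of noetherian rings is a filtered colimit of smooth ones. In particular, any homomorphism from a finitely generated $\CC$-algebra to $\CC\{z_1,\ldots,z_d\}$ factors through a smooth finitely generated $\CC$-algebra.
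\end{thm}

\begin{thm}[{Nakayama \cite[Chapter II, Lemma 5.19]{nakayama2}}]\label{thm-nakayama}
If $W$ satisfies {\em(P4)}, then the line bundles defined near $\pi^{-1}(W)$, taken modulo $\equiv_W$, form a finitely generated group.
\end{thm}

\begin{defn}[Models]\label{def-models}
Let $\phi\colon X\dashrightarrow Z$ be a \emph{bimeromorphic contraction} over $Y$. This means that $Z$ is normal and projective over $Y$ and that $\phi$ is a bimeromorphic map whose inverse contracts no divisor. Let $p\colon X'\to X$ and $q\colon X'\to Z$ be a common resolution. If $D$ and $\phi_*D$ are $\R$-Cartier, we put
\[
N_\phi(D):=p^*D-q^*\phi_*D.
\]
The map $\phi$ is \emph{$D$-nonpositive} if $N_\phi(D)\geq0$. It is \emph{$D$-negative} if, moreover, $N_\phi(D)$ contains the strict transform of every $\phi$-exceptional divisor. A $D$-nonpositive $\phi$ is a \emph{semiample model} (resp.~an \emph{ample model}) of $D$ if $\phi_*D$ is semiample (resp.~ample).

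A \emph{weak log canonical model over $W$} of a log canonical pair $(X,\Delta)$ is a $(K_X+\Delta)$-nonpositive $\phi$ such that $K_Z+\phi_*\Delta$ is nef on the fibers over $W$. A \emph{log terminal model} of a kawamata log terminal pair is a $(K_X+\Delta)$-negative $\phi$ such that $K_Z+\phi_*\Delta$ is nef and $Z$ is \emph{$\Q$-factorial over $W$}. The last condition says that every prime divisor defined near the part of $Z$ over $W$ is $\Q$-Cartier along that part.
\end{defn}

The divisor $N_\phi(D)$ is $q$-exceptional, is linear in $D$, and vanishes if $D$ is principal. Hence
\begin{equation}\label{eq-fixed}
p^*G=q^*\phi_*G+N_\phi(D)\geq N_\phi(D)\quad\text{for every }G\in|D|_\R.
\end{equation}
If $\phi$ is $D$-nonpositive, the same formula shows that $\phi_*$ identifies $|D|_\R$ with $|\phi_*D|_\R$, and the sections of $\lfloor mD\rfloor$ with those of $\lfloor m\phi_*D\rfloor$. In particular, an ample model of a $\Q$-divisor $D$ is $\Projan_Y\bigoplus_m\pi_*\cO_X(\lfloor mD\rfloor)$, so it is unique.

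A semiample divisor $\sum r_iM_i$, with $r_i>0$ and $M_i$ semiample $\Q$-divisors, \emph{defines} a contraction morphism, namely the one given by $\sum M_i$. It is $\R$-linearly equivalent to the pull-back of an ample divisor under this morphism, locally on $Y$.

\begin{lem}[Numerical invariance]\label{lem-num}
Let $\phi\colon X\dashrightarrow Z$ be a semiample model of $D$, and let $\psi\colon X\dashrightarrow Z'$ be an ample model of $D'$, where $D\equiv_WD'$. Then, after shrinking $Y$, the map $\psi\circ\phi^{-1}$ is the contraction defined by $\phi_*D$. In particular, $\psi_*D$ is $\R$-Cartier.
\end{lem}

\begin{proof}
On a common resolution $X'$, write $p^*D=P+N$ and $p^*D'=P'+N'$, where $N=N_\phi(D)$ and $N'=N_\psi(D')$. The divisor $-(N'-N)\equiv_WP'-P$ is nef on those fibers of $X'\to Z$ that lie over $W$, and $N'-N$ has effective push-forward to $Z$. So $N'\geq N$ after shrinking, by \ref{facts} (d). By symmetry $N=N'$, and hence $P\equiv_WP'$.

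Thus the contractions $f_1\colon X'\to Z_1$ and $f_2\colon X'\to Z_2=Z'$ defined by $P$ and $P'$ contract the same curves over $W$. Their fibers are connected and projective, so they have the same fibers over $W$. After shrinking, the image of $X'$ in $Z_1\times_YZ_2$ is therefore finite over each $Z_i$. It is isomorphic to each $Z_i$ because $(f_i)_*\cO_{X'}=\cO_{Z_i}$.
\end{proof}

\begin{defn}
Let $W$ be Stein compact. An $\R$-Cartier divisor $D$ is \emph{adjoint} if, after shrinking $Y$, there is a kawamata log terminal pair $(X,\Theta)$ such that $D-(K_X+\Theta)$ is ample.
\end{defn}

If $(X,\Delta)$ is kawamata log terminal and $\Delta$ is big, then $K_X+\Delta$ is adjoint. To see this, write $\Delta\sim_\R A+G$ with $A$ ample and $G\geq0$, and take $\Theta=(1-\varepsilon)\Delta+\varepsilon G$ for small $\varepsilon>0$.

\begin{lem}\label{lem-res}
Let $D$ be adjoint. After shrinking $Y$, there are a resolution $\mu\colon\widetilde X\to X$ with $\widetilde X$ projective over $Y$, and $\Q$-divisors $B,E\geq0$ on $\widetilde X$, with the following properties. The pair $(\widetilde X,B)$ satisfies $(\dagger)$, the components of $E$ are exactly the $\mu$-exceptional divisors, and $\mu^*D+E-(K_{\widetilde X}+B)$ is ample.
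\end{lem}

\begin{proof}
By \ref{facts} (f), there is a log resolution, obtained by blow-ups, with $K_{\widetilde X}+B_0=\mu^*(K_X+\Theta)+E_0$. Here $B_0\geq0$ has disjoint components and coefficients less than one, and $E_0\geq0$ is exceptional. Take an exceptional divisor $F\geq0$ with $-F$ ample over $X$. For small $\delta>0$, the pair $(\widetilde X,B_0+\delta F)$ satisfies $(\dagger)$, and
\[
\mu^*D+E_0-(K_{\widetilde X}+B_0+\delta F)=\mu^*(D-K_X-\Theta)-\delta F
\]
is ample. We obtain $B$ and $E$ by slightly increasing the coefficients of $B_0+\delta F$ and $E_0$.
\end{proof}

\section{Algebraic families}\label{sec3}

In this section and the next, $Y$ is the germ $(\CC^d,0)$. Spaces over $Y$, and the divisors and functions on them, are germs along the central fiber. We fix a closed submanifold $X\subset\PP^n\times Y$ of positive dimension with connected central fiber. We also fix a simple normal crossing divisor on $X$ whose irreducible components, as a germ, are $S_1,\ldots,S_l$.

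\begin{prop}\label{prop-family}
There are a smooth affine variety $T$, an embedding of $Y$ as a submanifold germ $\{s_1=\cdots=s_r=0\}$ of $T$, a smooth closed subvariety $\cX\subset\PP^n\times T$, and a simple normal crossing divisor $\cS_1+\cdots+\cS_l$ on $\cX$, with the following properties. The holomorphic map $s=(s_1,\ldots,s_r)$ is a submersion on $\cX$ near the central fiber, and
\[
X=\cX\cap\{s=0\},\qquad S_j=\cS_j|_X.
\]
\end{prop}

\begin{proof}
\setcounter{step}{0}
\begin{step}
Put $S_0:=X$ and $R:=\CC\{z_1,\ldots,z_d\}$. By \ref{facts} (a), for $0\leq j\leq l$ there is an exact sequence
\[
\mathcal F'_j\xrightarrow{\ \beta_j\ }\mathcal F_j\xrightarrow{\ \alpha_j\ }\cO_{\PP^n\times Y}\longrightarrow\cO_{S_j}\longrightarrow0
\]
in which $\mathcal F_j$ and $\mathcal F'_j$ are finite sums of sheaves $\cO(-a)$. Thus $\alpha_j$ and $\beta_j$ are matrices of homogeneous polynomials over $R$. We may assume that the entries of $\alpha_0$ occur among those of each $\alpha_j$.

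Let $R_0\subset R$ be the $\CC$-algebra generated by the $z_i$ and all coefficients of these polynomials. By Theorem \ref{thm-popescu}, the inclusion factors as $R_0\to R_1\to R$ with $T:=\Spec R_1$ smooth. The map $R_1\to R$ gives a holomorphic map $Y\to T$. This is an embedding, since the elements $z_i\in R_1$ give a left inverse. Choose local coordinates on $T$, some of which, $s_1,\ldots,s_r$, cut out $Y$.

Now regard $\alpha_j$ and $\beta_j$ as matrices over $R_1$. We still have $\alpha_j\beta_j=0$, because this identity holds over $R_0$. Let $\cS_j\subset\PP^n\times T$ be the subscheme defined by the entries of $\alpha_j$, and put $\cX:=\cS_0$. Then $\cS_j\subset\cX$ and $\cS_j\cap\{s=0\}=S_j$.
\end{step}
\begin{step}
We claim that $\cS_j$ is smooth and transversal to $\{s=0\}$ at each point $x$ of its central fiber. In the analytic local ring of $\PP^n\times T$ at $x$, let $I$ be the ideal generated by the entries $f_1,f_2,\ldots$ of $\alpha_j$. Let $c$ be the codimension of the manifold $S_j$ in $\PP^n\times Y$. We may assume that the restrictions of $f_1,\ldots,f_c$ to $\{s=0\}$ have independent differentials and generate the ideal of $S_j$ at $x$.

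For $i>c$, we then have a relation $f_i-\sum_{k\leq c}g_kf_k\equiv0$ modulo $(s)$. It is a combination of the columns of $\beta_j$ modulo $(s)$. Since $\alpha_j\beta_j=0$, it lifts to a true relation, and so $f_i\in(f_1,\ldots,f_c)+(s)I$. Nakayama's lemma gives $I=(f_1,\ldots,f_c)$, which proves the claim.

Hence, along the central fiber, $\cX$ is smooth, $s$ is a submersion, and each $\cS_j$ with $j\geq1$ is a divisor restricting to $S_j$. The local equations of these divisors have independent differentials, because this is true on $X$. By properness, $(\cX,\sum\cS_j)$ is log smooth and $\cX$ is irreducible once we replace $T$ with a suitable affine Zariski neighborhood of $0$.\qedhere
\end{step}
\end{proof}

\section{Restriction of the minimal model program}\label{sec4}

In this section, we compare linear systems on $\cX$ and on $X$. We keep the notation of Proposition \ref{prop-family}. Divisors and linear systems on $\cX$ are algebraic.

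Let $K_{\cX}=\ddiv\omega_0$, where $\omega_0$ is a rational top form whose divisor does not contain $X$. On the manifolds
\[
X^{k}:=\cX\cap\{s_1=\cdots=s_k=0\},\qquad 0\leq k\leq r,
\]
define successively $\omega_k:=\Res_{X^k}(\omega_{k-1}/s_k)$. We use $\omega_r$ to fix the canonical divisor on $X=X^r$ and on all its bimeromorphic models. Then $K_{\cX}|_X=K_X$. Fix an integer $m\geq2$, and let $\cA$ be $1/m$ times a hyperplane section not containing $X$.

\begin{prop}\label{prop-lift}
Let $B=\sum b_jS_j$ be an $\R$-divisor such that $(X,B)$ satisfies $(\dagger)$. Put $\cD:=K_{\cX}+\cA+\sum b_j\cS_j$ and $D:=\cD|_X$, and assume that $|D|_\R\neq\emptyset$. Then, for every prime divisor $\Gamma$ over $X$, there is $\cG\in|\cD|_\R$ such that $X\not\subset\Supp\cG$ and
\[
\mult_\Gamma(\cG|_X)\leq\mult_\Gamma G\quad\text{for all }G\in|D|_\R.
\]
\end{prop}

\begin{proof}
\setcounter{step}{0}
\begin{step}
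Let $c_j$ be the minimum of $b_j$ and $\inf_{G\in|D|_\R}\mult_{S_j}G$. Every member of $|D|_\R$ contains $\sum c_jS_j$. So we may replace $b_j$ with $b_j-c_j$, and add $\sum c_j\cS_j$ to $\cG$ at the end. Thus we may assume that
\begin{equation}\label{eq-zero}
\inf_{G\in|D|_\R}\mult_{S_j}G=0\quad\text{whenever }b_j>0.
\end{equation}

Let $\cX=\cX_0\dashrightarrow\cdots\dashrightarrow\cX_e$ be a $\cD$-minimal model program as in Theorem \ref{thm-bchm} (1). Each $\cX_i$ is $\Q$-factorial. Let $\cD_i$ be the transform of $\cD$ on $\cX_i$, and let $\cE_i\subset\cX_i$ be the union of the curves contracted by the extremal contraction of $\cX_i$. If the program ends with a Mori fiber space, this includes $\cE_e=\cX_e$. Put $U_0:=\cX$ and $U_{i+1}:=U_i\setminus\cE_i$, so that $U_i$ is a common open subset of $\cX_0,\ldots,\cX_i$. We prove the following by induction on $i$. The case $i=0$ is clear.
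\begin{itemize}
\item[$(1_i)$] $U_i$ meets $X$ and every component of $B$.
\item[$(2_i)$] Let $X_i$ be the normalization of the closure of $X\cap U_i$ in $\cX_i\times_TY$. Then the complement of $X\cap U_i$ in $X_i$ has codimension at least two.
\end{itemize}
By $(2_i)$, the map $X\dashrightarrow X_i$ is a bimeromorphic contraction. Moreover, for a divisor on $\cX$ not containing $X$, restricting to $X$ and pushing forward to $X_i$ gives the same result as pushing forward to $\cX_i$ and pulling back to $X_i$. For $\cD$, we call the result $D_i$.
\end{step}
\begin{step}
We deduce $(1_{i+1})$ from $(1_i)$ and $(2_i)$. Suppose that $S\cap U_i\subset\cE_i$, where $S$ is $X$ or a component $S_j$ of $B$.

If $S=X$, let $G'$ be any member of $|D|_\R$. If $S=S_j$, use \eqref{eq-zero} to choose $G\in|D|_\R$ with $\delta:=\mult_{S_j}G$ so small that the transform of $\cD-\delta\cS_j$ on $\cX_i$ is negative on the contracted ray, and put $G':=G-\delta S_j$. In both cases $G'$ is effective and does not contain $S$. Its push-forward $G'_i$ to $X_i$ is $\R$-linearly equivalent to the pull-back of a divisor that is negative on the contracted ray.

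Take $x\in S\cap U_i$ outside $\Supp G'$, and an irreducible contracted curve $\ell$ through $x$. The curve lies over a point of $Y$, and $U_i\times_TY=X\cap U_i$. So $\ell$ lies in the closure of $X\cap U_i$, and its strict transform on $X_i$ has negative intersection with $G'_i$. This is impossible, since $x\notin\Supp G'_i$.

We have proved $(1_{i+1})$. In particular, the contraction of $\cX_i$ is not a Mori fiber space.
\end{step}
\begin{step}
We claim that
\begin{equation}\label{eq-diff}
D_{i+1}\geq K_{X_{i+1}}.
\end{equation}
For $0\leq k\leq r$, let $M_k$ be the normalization of the closure of $X^k\cap U_{i+1}$ in $\cX_{i+1}$, taken over a small neighborhood of $0\in T$. We show by induction on $k$ that the pull-back of $K_{\cX_{i+1}}$ to $M_k$ is $\ddiv\omega_k+\Psi_k$ with $\Psi_k\geq0$. We have $\Psi_0=0$, and every $\Psi_k$ vanishes over $U_{i+1}$.

The space $M_k$ is the normalization of a prime divisor $S\subset M_{k-1}$ that meets $U_{i+1}$, and $s_k$ vanishes to order one along $S$. We can write
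\[
\ddiv\omega_{k-1}+\Psi_{k-1}=\ddiv(\omega_{k-1}/s_k)+S+(\ddiv s_k-S+\Psi_{k-1}).
\]
The last term is effective and does not contain $S$, so $\Psi_k\geq0$ by \ref{facts} (e). Finally, $M_r=X_{i+1}$, and $\cD_{i+1}-K_{\cX_{i+1}}$ is effective and $\R$-Cartier. This gives \eqref{eq-diff}.
\end{step}
\begin{step}
We prove $(2_{i+1})$. Take a common resolution $p_k\colon\cX'\to\cX_k$, $0\leq k\leq i+1$, that is an isomorphism over $U_{i+1}$. For each step, $p_k^*\cD_k-p_{k+1}^*\cD_{k+1}$ is effective with support $p_k^{-1}(\cE_k)$ (see \cite[Lemmas 3.38 and 3.39]{km}). Summing over $k$, we get
\[
p_0^*\cD=p_{i+1}^*\cD_{i+1}+\cN,\qquad\cN\geq0,\qquad\Supp\cN=\cX'\setminus U_{i+1}.
\]
Let $X'$ be a resolution of the strict transform of $X$ in $\cX'$, with its maps $p\colon X'\to X$ and $q\colon X'\to X_{i+1}$. If $N$ is the pull-back of $\cN$ to $X'$, then
\begin{equation}\label{eq-restrict}
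p^*D=q^*D_{i+1}+N,\qquad N\geq0.
\end{equation}

Suppose that a prime divisor $F$ on $X_{i+1}$ lies outside $U_{i+1}$. Then $\mult_FN>0$. Moving the hyperplane in $\cA$ changes neither the program nor $N$, so we may assume that $\cA$ does not contain the center of $F$ on $X$. By \eqref{eq-diff} and \eqref{eq-restrict},
\[
0<\mult_FN\leq\mult_F\bigl(p^*(K_X+B)-K_{X'}\bigr)=-a(F,X,B).
\]
By \ref{facts} (f), $F$ is a component of $B$. Then $F$ meets $U_{i+1}$ by $(1_{i+1})$, a contradiction.
\end{step}
\begin{step}
We now know that $\cD_e$ is semiample. Use the notation of Step 4 with $e$ in place of $i+1$, choosing $X'$ so that $\Gamma$ is a divisor on it. By $(2_e)$, \eqref{eq-restrict}, and \eqref{eq-fixed}, we have $p^*G\geq N$ for all $G\in|D|_\R$. Since $T$ is affine, some $\cG_e\in|\cD_e|_\R$ misses a point of the image of $\Gamma$. Define $\cG\in|\cD|_\R$ by $p_0^*\cG=p_e^*\cG_e+\cN$. Then $\cG$ does not contain $X$, and $\mult_\Gamma(\cG|_X)=\mult_\Gamma N$.\qedhere
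\end{step}
\end{proof}

\section{Existence of chambers}\label{sec5}

In this section, we transfer the polytopes of Theorem \ref{thm-bchm} (2) from $\cX$ to $X$.

\begin{proof}[Proof of Theorem \ref{thm-chamber}]
\setcounter{step}{0}
We may assume that $\dim X>0$. In Steps 1--3, we suppose that $W$ is a point with connected fiber, and we work with germs along that fiber. After embedding $Y$ in $\CC^d$, we may take $Y=(\CC^d,0)$.
\begin{step}
Choose a very ample divisor $mA$ with $m\gg0$, and a rational simplex $\Sigma\subset V$ whose interior $\Omega$ contains $D_0$, such that $v-(K_X+A+B)$ is ample for every vertex $v$. By Bertini's theorem, for a large and divisible $k$ we have
\[
v\sim_\Q K_X+A+B+\tfrac1kH_v,
\]
where $\Supp B+\sum_vH_v$ is a simple normal crossing divisor. Let $S_1,\ldots,S_l$ be its components. Extend $v\mapsto B+\frac1kH_v$ to an affine map $D\mapsto\sum b_j(D)S_j$ on $\Sigma$. Since $k$ is large, all these boundaries satisfy $(\dagger)$.

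Embed $X$ by $mA$ and apply Proposition \ref{prop-family}. For $D\in\Sigma$, put
\[
\cD(D):=K_{\cX}+\cA+\sum b_j(D)\cS_j.
\]
Then $\cD(D)|_X\sim_\R D$, and the equivalence is $\Q$-linear if $D$ is rational. By Theorem \ref{thm-bchm} (2), the set of $D\in\Sigma$ with $\cD(D)$ pseudo-effective is a finite union of rational polytopes $C$, on each of which the $\cD(D)$ have a common semiample model. By Proposition \ref{prop-lift}, this set contains every $D\in\Sigma$ with $|D|_\R\neq\emptyset$.

We keep only those $C$ whose interior in $V$ contains a divisor with nonempty real linear system. They still cover every $D\in\Omega$ with $|D|_\R\neq\emptyset$. Indeed, such a $D$ is a limit of divisors $D+H$, with $H\in V$ ample, that lie on the boundary of none of the polytopes. We show that each remaining $C$ is a chamber.
\end{step}
\begin{step}
Let $\Phi$ be the common semiample model for $C$, and let $p_0\colon\cX'\to\cX$ resolve it. The divisor $\cN(D):=N_\Phi(\cD(D))$ is effective and affine in $D\in C$, so its support is largest at the interior points of $C$. Apply Proposition \ref{prop-lift} and \eqref{eq-fixed} at an interior point with nonempty real linear system. We see that $X\not\subset p_0(\Supp\cN(D))$ for all $D\in C$.

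A meromorphic section of $p_0$ over a manifold is holomorphic outside a subset of codimension two, so it can be restricted to any hypersurface. Restricting $p_0^{-1}$ successively along $X^0\supset\cdots\supset X^r$ gives a meromorphic section $X\dashrightarrow\cX'$. Resolve it to obtain a projective resolution $p\colon X'\to X$ and a morphism $\iota\colon X'\to\cX'$ over $\cX$. For $D\in C$, put
\[
N(D):=\iota^*\cN(D)\geq0,\qquad P(D):=p^*D-N(D).
\]
Both are rational affine functions of $D$, and $P(D)$ is semiample. If $\cG\in|\cD(D)|_\R$ does not contain $X$, then $p^*(\cG|_X)\geq N(D)$ by \eqref{eq-fixed}. Applying Proposition \ref{prop-lift} to each component of $N(D)$, we get
\begin{equation}\label{eq-zariski}
p^*G\geq N(D)\quad\text{for all }D\in C\text{ and }G\in|D|_\R.
\end{equation}
\end{step}
\begin{step}
Let $D^\circ$ be the average of the vertices of $C$, and put $P:=P(D^\circ)$ and $N:=N(D^\circ)$. Let $q\colon X'\to Z$ be the contraction defined by $P$. For a small ample $\Q$-divisor $H\in V$, the divisor $D^\circ-H$ lies in $C$, so it is $\Q$-linearly equivalent to an effective divisor. Hence $|aD^\circ|$ defines a bimeromorphic map onto its image over $Y$ for large and divisible $a$. By \eqref{eq-zariski}, we have $p^*|aD^\circ|=|aP|+aN$. Therefore $q$ is bimeromorphic.

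Let $\Gamma\subset X'$ be a prime divisor that is $p$-exceptional or is a component of $N$. We claim that $\Gamma$ is $q$-exceptional. Otherwise $q$ is an isomorphism at a general point of $\Gamma$. For large and divisible $a$, the sheaf $q_*\cO_{X'}(aP+\Gamma)$ is globally generated by \ref{facts} (a). So some $M\in|aP+\Gamma|$ does not contain $\Gamma$. Consider
\[
G':=\tfrac1aM+N-\tfrac1a\Gamma\sim_\Q p^*D^\circ.
\]
By the choice of $\Gamma$, the divisor $G:=p_*G'$ is effective for large $a$. But $p^*G=G'$ has smaller multiplicity along $\Gamma$ than $N$ has. This contradicts \eqref{eq-zariski}.

Thus $\phi_C:=q\circ p^{-1}$ is a bimeromorphic contraction. For every $D\in C$, the divisor $N(D)$ is $q$-exceptional, since its support lies in that of $N$. For each vertex $v$ of $C$, the semiample divisor $P(v)$ has degree zero on the curves contracted by $q$. So its contraction factors through $q$, and $P(v)$ is the pull-back of a semiample $\Q$-divisor on $Z$. It follows that, for every $D\in C$, the divisor $(\phi_C)_*D$ is semiample and pulls back to $P(D)$. It is ample for $D=D^\circ$, and hence for every interior $D$. So $C$ is a chamber.
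\end{step}
\begin{step}
We treat the general case. Apply Steps 1--3 to the germ of $X$ along each connected component of each fiber over $W$. By compactness, finitely many of the resulting collections of chambers, indexed by $\alpha$, account for all of $X$ over a neighborhood of $W$. Put $\Omega:=\bigcap_\alpha\Omega_\alpha$.

Consider the intersections $C=\bigcap_\alpha C_\alpha$, with one chamber from each collection, that have nonempty interior. By the limit argument of Step 1, they contain every $D\in\Omega$ that is effective over $W$. Fix such a $C$ and a rational point $D^\circ$ in its interior. The maps $\phi_{C_\alpha}$ are ample models of $D^\circ$. By uniqueness they glue to a map $\phi_C\colon X\dashrightarrow Z_C$, and a multiple of $(\phi_C)_*D^\circ$ is an ample Cartier divisor on $Z_C$. The push-forward of each vertex of $C$ is a semiample $\Q$-divisor, since this holds on each member of a finite cover. Nonpositivity is also local. Hence $C$ is a chamber.\qedhere
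\end{step}
\end{proof}

\section{Existence of log terminal models}\label{sec6}

In this section, we obtain a log terminal model of $D$ from a chamber that we enter by adding a small ample divisor to $D$.

\begin{prop}\label{prop-model}
Let $X\to Y^\flat\to Y$ be morphisms, where $X$ is normal and both $X$ and $Y^\flat$ are projective over a Stein space $Y$. Let $W\subset Y$ be Stein compact. Let $V_0$ be spanned by finitely many Cartier divisors on $X$, and let $D\in V_0$ be adjoint and pseudo-effective over $Y$. After shrinking $Y$, there is a bimeromorphic contraction $\phi\colon X\dashrightarrow Z$ over $Y^\flat$ such that
\begin{itemize}
\item[(1)] $\phi$ is a semiample model over $Y^\flat$ of every member of a rational polytope $Q\subset V_0$ containing $D$,
\item[(2)] $\phi$ is $D$-negative, and
\item[(3)] $Z$ is $\Q$-factorial over $W$ if $W$ satisfies {\em(P4)}.
\end{itemize}
\end{prop}

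\begin{proof}
\setcounter{step}{0}
Take $\mu\colon\widetilde X\to X$, $B$, and $E$ as in Lemma \ref{lem-res}, and put $\widetilde D:=\mu^*D+E$. Let $\widetilde V$ be spanned by finitely many divisors on $\widetilde X$ and contain $\mu^*V_0$, $E$, and a divisor that is ample over $Y$. Under (P4), we also require that every divisor defined over a neighborhood of $W$ be numerically equivalent over $W$ to a member of $\widetilde V$. This is possible by Theorem \ref{thm-nakayama}.

Apply Theorem \ref{thm-chamber} to $\widetilde D$, the morphism $\widetilde X\to Y^\flat$, and the preimage $W^\flat\subset Y^\flat$ of $W$. Every neighborhood of $W^\flat$ contains the preimage of a neighborhood of $W$. If $H\in\widetilde V$ is ample over $Y$, then $\widetilde D+H$ is effective over $W$, and hence over $W^\flat$. For a small and general such $H$, the divisor $\widetilde D+H$ lies in the interior of a chamber $C$ that contains $\widetilde D$. Let $\psi\colon\widetilde X\dashrightarrow Z$ be its model, with a common resolution $p\colon X'\to\widetilde X$ and $q\colon X'\to Z$. We put $\phi:=\psi\circ\mu^{-1}$.
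\begin{step}
Let $Q:=\{D'\in V_0\mid\mu^*D'+E\in C\}$. For $D'\in Q$, consider
\[
N:=N_\psi(\mu^*D'+E)-p^*E=p^*\mu^*D'-q^*\psi_*(\mu^*D'+E).
\]
The divisor $-N$ is nef over $X$, and $N$ has effective push-forward to $X$. So $N\geq0$ by \ref{facts} (d). It follows that $p^*E$ is $q$-exceptional, that is, $\psi$ contracts every $\mu$-exceptional divisor. Hence $\phi$ is a bimeromorphic contraction, $\phi_*D'=\psi_*(\mu^*D'+E)$, and $N_\phi(D')=N$. This proves (1).
\end{step}
\begin{step}
All members of $\psi_*\widetilde V$ are $\R$-Cartier, because $C$ spans $\widetilde V$. The divisor $M:=-N_\psi(H)$ is $q$-exceptional, and $-M$ has the same degree as $p^*H$ on $q$-contracted curves. So $M\geq0$ by \ref{facts} (d).

Let $\Gamma\subset X'$ be the strict transform of a $\phi$-exceptional divisor. Through a general point of $\Gamma$ there is a curve $\ell$ contracted by $q$ but not by $p$. Then $M\cdot\ell<0$, so $\Gamma\subset\Supp M$. Now
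\[
N_\phi(D)=N_\psi(\widetilde D+H)+M-p^*E,
\]
where $N_\psi(\widetilde D+H)\geq0$ and $\Gamma\not\subset\Supp p^*E$. This proves (2).
\end{step}
\begin{step}
Assume (P4), and let $F$ be a prime divisor on the part of $Z$ over a neighborhood of $W$. Write its strict transform on $\widetilde X$ as $\widetilde F=v+L$, with $v\in\widetilde V$ and $L\equiv_W0$. After shrinking, $H+L$ is ample over $Y$. Thus $D_1:=\widetilde D+H+L$ is effective over $W$, and $D_1-(K_{\widetilde X}+B)$ is ample.

By Theorem \ref{thm-chamber}, applied to $D_1\in\widetilde V+\R\widetilde F$, the divisor $D_1$ has a semiample model over a neighborhood of $W^\flat$. Since $\psi$ is an ample model of $\widetilde D+H$ over $Y^\flat$, Lemma \ref{lem-num} shows that $\psi_*D_1$ is $\R$-Cartier after shrinking. Hence so is $F=\psi_*D_1+\psi_*(v-\widetilde D-H)$. By \ref{facts} (c), $F$ is $\Q$-Cartier. This proves (3).\qedhere
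\end{step}
\end{proof}

\section{Proof of theorems}\label{sec7}

In this final section, we prove Theorems \ref{thm-a}--\ref{thm-g}, and hence Theorem \ref{thm-main}. A space $V_0$ as in Proposition \ref{prop-model} is always provided by \ref{facts} (c). Except in Theorem \ref{thm-g}, we take $Y^\flat=Y$.

\begin{proof}[Proof of Theorems \ref{thm-g} and \ref{thm-c}]
The divisor $K_X+\Delta$ is adjoint and pseudo-effective, so Proposition \ref{prop-model} gives Theorem \ref{thm-g}. The pair $(Z,\phi_*\Delta)$ is kawamata log terminal, because discrepancies do not decrease under $\phi$. Theorem \ref{thm-c} is the case $Y^\flat=Y$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-d}]
Let $W$ be the holomorphically convex hull of $\overline U$, which is Stein compact. By Proposition \ref{prop-model} (1), $K_X+\Delta$ has a semiample model near $W$. So $|K_X+\Delta|_\R\neq\emptyset$ over a neighborhood of $W$, by \ref{facts} (a). By \ref{facts} (c), $K_X+\Delta$ is a finite combination of Cartier divisors there, and hence so is every member of $|K_X+\Delta|_\R$.
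\end{proof}

Recall from \cite[Definitions 15.1 and 15.3]{fujino} that a pl-flipping contraction is a small projective morphism $\varphi\colon X\to Z$ with the following properties. The pair $(X,\Delta)$ is purely log terminal with $\Delta$ rational, $S=\lfloor\Delta\rfloor$ is irreducible, $-(K_X+\Delta)$ and $-S$ are $\varphi$-ample, and $S\sim_\Q c(K_X+\Delta)$ for a rational number $c>0$. Its flip is
\[
X^+=\Projan_Z\bigoplus_{m\geq0}\varphi_*\cO_X(\lfloor m(K_X+\Delta)\rfloor).
\]
We must show that, locally on $Z$, this exists and is a small projective modification on which the transform of $K_X+\Delta$ is ample.

\begin{proof}[Proof of Theorem \ref{thm-a}]
We work over a small Stein neighborhood of a point $z\in Z$, with $W=\{z\}$. For small rational $\varepsilon>0$, the pair $(X,\Delta-\varepsilon S)$ is kawamata log terminal, and
\[
D:=K_X+\Delta-\varepsilon S\sim_\Q(1-c\varepsilon)(K_X+\Delta).
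\]
Since $\varphi$ is bimeromorphic, every divisor is big near $z$. So $D$ is adjoint and pseudo-effective, and it has a semiample model by Proposition \ref{prop-model}. Composing with the contraction defined by the push-forward of $D$, we get an ample model $X\dashrightarrow X^+$ of $K_X+\Delta$ over $Z$. This map extracts no divisor and $\varphi$ is small, so $X^+\to Z$ is small. These local ample models glue by uniqueness.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-e}]
By our conventions, $V$ is supported on finitely many prime divisors meeting $\pi^{-1}(W)$. So $\cL_A(V)$ is bounded, and a log resolution shows that it is closed. By \ref{facts} (c), we may assume that all $K_X+\Delta$ with $\Delta\in\cL_A(V)$ lie in one space $V_0$ spanned by finitely many Cartier divisors. By compactness, it suffices to find a finite list of maps that works for all $\Delta$ near a given $\Delta_1=A+B_1\in\cL_A(V)$.

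For small $\varepsilon>0$, put $\Theta:=(1-\varepsilon)B_1+\varepsilon\Delta_0$. After shrinking, $(X,\Theta)$ is kawamata log terminal and $\Delta_1-\Theta=A+\varepsilon(B_1-\Delta_0)$ is ample. So $K_X+\Delta_1$ is adjoint. Take $\mu\colon\widetilde X\to X$ and $E$ as in Lemma \ref{lem-res}, and $\widetilde V$ as in the proof of Proposition \ref{prop-model}. Theorem \ref{thm-chamber} gives a neighborhood $\Omega$ of $\mu^*(K_X+\Delta_1)+E$ and finitely many chambers.

For each chamber $C$ and each face $\sigma$ of $C$, including $C$ itself, the divisors in the relative interior of $\sigma$ all define the same contraction $Z_C\to Z_\sigma$. Our list consists of those maps $X\dashrightarrow Z_\sigma$ that are bimeromorphic.

Let $\Delta\in\cL_A(V)$ be such that $D:=\mu^*(K_X+\Delta)+E$ lies in $\Omega$. Let $\psi\colon X\dashrightarrow Z$ be a weak log canonical model of $(X,\Delta)$ over $W$. From now on we may shrink $Y$ depending on $\psi$. The map $\widetilde\psi:=\psi\circ\mu$ is $D$-nonpositive. Let $p\colon X'\to\widetilde X$ and $q\colon X'\to Z$ resolve it. Take an ample Cartier divisor $H_Z$ on $Z$ and put $H:=p_*q^*H_Z$. By \ref{facts} (d), $\widetilde\psi$ is $H$-nonpositive. Choose $H'\in\widetilde V$ with $H'\equiv_WH$, and $t>0$ with $D+tH'\in\Omega$. By \ref{facts} (b), $\widetilde\psi$ is an ample model of $D+tH$.

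In particular, $p^*(D+tH)$ is at least the pull-back of an ample divisor under the bimeromorphic morphism $q$. So $D+tH$ is big, say $D+tH\sim_\R A'+G$ with $A'$ ample and $G\geq0$. Since $A'+t(H'-H)$ is ample after shrinking, $D+tH'$ is effective over $W$. It therefore lies in the relative interior of a face $\sigma$ of one of the chambers. By Lemma \ref{lem-num}, $Z$ is isomorphic to $Z_\sigma$ over a neighborhood of $W$, compatibly with the maps from $X$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-b}]
After shrinking, $K_X$ is $\Q$-Cartier. Then $(X,0)$ is kawamata log terminal, because $(X,\Delta_0)$ is divisorial log terminal. Since $\cL_{S+A}(V)\subset\cL_A(S+V)$, the statement follows from Theorem \ref{thm-e}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm-f}]
\setcounter{step}{0}
Choose $V_0$ containing $K_X+\Xi$ for all $\Xi\in\cL_A(V)$. Apply Proposition \ref{prop-model} to $K_X+\Delta$ to obtain a log terminal model $\phi\colon X\dashrightarrow Z$ and a polytope $Q$. After shrinking, all members of $\phi_*V_0$ are $\R$-Cartier and $\mathbf B(K_Z+\phi_*\Delta)=\emptyset$. By \eqref{eq-fixed}, the prime divisors in $\mathbf B(K_X+\Delta)$ are then exactly the $\phi$-exceptional ones.
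\begin{step}
For (1), it remains to prove finite generation near a point $y\in Y$. Put $L:=K_Z+\phi_*\Delta$. Near $y$, some multiple $aL$ is Cartier and is generated by sections $t_0,\ldots,t_n$. They define a proper morphism $f\colon Z\to\PP^n\times Y$. Our algebra is the direct sum, over $0\leq j<a$, of the modules
\[
\bigoplus_{m\geq0}(\mathrm{pr}_Y)_*\bigl(\mathcal F_j(m)\bigr),\qquad\mathcal F_j:=f_*\cO_Z(\lfloor jL\rfloor).
\]
Near $y$, write $\mathcal F_j$ as a quotient of a finite sum of sheaves $\cO(-b)$. By \ref{facts} (a), applied to the kernel, this surjection induces surjections on the direct images of all sufficiently high twists. The finitely many remaining graded pieces are coherent. So each of these modules is finite over $\cO_Y[t_0,\ldots,t_n]$ near $y$. This proves (1).
\end{step}
\begin{step}
As $G$ runs through the $\phi$-exceptional divisors, we obtain finitely many affine functions $\Xi\mapsto\mult_GN_\phi(K_X+\Xi)$ on $\cL_A(V)$. They are positive at $\Delta$. So there is $\delta>0$ such that they are positive whenever $\|\Xi-\Delta\|<\delta$. By \eqref{eq-fixed}, every member of $|K_X+\Xi|_\R$ then contains $G$. This proves (2).
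\end{step}
\begin{step}
The set $\{\Xi\in V'\mid K_X+\Xi\in Q\}$ is a rational polytope containing $\Delta$. Since $\Delta$ lies in no proper rational affine subspace of $V'$, this polytope contains a ball in $V'$ around $\Delta$, of some radius $\eta>0$.

By Gordan's lemma, the monoid of integral divisors in the cone $\R_{\geq0}Q$ has finitely many generators $M_i$. The map $\phi$ is a semiample model of each of them. After shrinking, we can choose $r>0$ such that every $r\phi_*M_i$ is Cartier and globally generated.

Let $\Xi$ and $k$ be as in (3). Then $k(K_X+\Xi)/r$ lies in this monoid, so $k(K_X+\Xi)$ is a sum of divisors $rM_i$. Its push-forward to $Z$ is therefore globally generated, and it has the same sections. Hence every component of $\Fix(k(K_X+\Xi))$ is $\phi$-exceptional, and so lies in $\mathbf B(K_X+\Delta)$. This proves (3).\qedhere
\end{step}
\end{proof}

\end{document}
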